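\documentclass[aps,preprint,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{The Continuum Limit of Moyal String Field Theory for Arbitrary Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Moyal formulation of open bosonic string field theory has an associative
cutoff with $2N$ oscillators of freely chosen frequencies. We prove that its
perturbation theory has a continuum limit which does not depend on this
choice. If the frequencies are ordered and each $\kappa_n$ tends to $n$, at
any rate, then every off-shell tree amplitude, integrated over its Schwinger
parameters at finite $N$, tends to the Siegel gauge amplitude of Witten's
theory. Only the cubic coupling is renormalized. The sum of all trees that
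defines the tachyon potential converges in a disc independent of $N$ and has
the correct limit there. If the free partition function converges, so do the
loop integrands at every genus, in $L^1$ away from degenerate surfaces. These
results follow from one bound on the matter and ghost determinants, valid for
every tree, every $N$ and all ordered frequencies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Witten's open string field theory \cite{Witten} involves infinitely many
oscillators, and a direct computation in it needs a cutoff. In the Moyal
formulation (MSFT) \cite{Bars} there is a cutoff that keeps the star product
associative \cite{BM1,BM}. It has $2N$ oscillators with arbitrary frequencies
$\kappa_n$. Bars and Matsuo \cite{BM} expressed all its Neumann coefficients
through a single matrix, and found that for $N=\infty$, $\kappa_n=n$ they are
those of the oscillator formalism \cite{GJ} (see also \cite{DLMZ}). On this
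basis they proposed the cutoff theory as a definition of string field theory.

Later work supported the proposal. Bars, Kishimoto and Matsuo derived the
Feynman rules with fermionic ghosts, and observed numerically that individual
Neumann coefficients converge as $N\to\infty$ \cite{BKM1,BKM2}. Bars and Park
\cite{BP} set $N=\infty$ in the four-tachyon integrand and matched it to the
Veneziano integrand in a series expansion. One-loop integrands were studied in
\cite{James}. For the nonassociative truncation by oscillator level, Taylor
\cite{Taylor} found numerically that integrated tree amplitudes converge.

These results leave open whether the amplitudes of the cutoff theory converge.
Witten's vertex has no stubs, so the length $\tau_i$ of each propagator is
integrated down to zero. In that region all $2N$ oscillators contribute,
including those whose frequencies are far from the integers, and they could
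generate contact interactions. We will give an example of an associative
Moyal product in which every Neumann coefficient has the right limit while the
four-tachyon amplitude tends to infinity.

In this paper we show that this never happens for the cutoff of \cite{BM}.
Let $D^m_\Gamma$ and $D^{gh}_\Gamma$ be the matter and ghost determinants of
a tree diagram $\Gamma$. Our main theorem is that there is an absolute
constant $\mathcal K$ such that
\begin{equation}
0<\frac{D^{gh}_\Gamma}{(D^m_\Gamma)^{13}}\le
\prod_{i}\mathcal K\,\max\left(1,(\kappa_1\tau_i)^{-49/50}\right)
\label{main}
\end{equation}
for every tree, all lengths $\tau_i>0$, every $N$ and all frequencies
$0<\kappa_1<\cdots<\kappa_{2N}$. The product is over internal edges. The
singularities are integrable, and the constant grows only exponentially with
the size of the tree. For any sequence of cutoffs in which $\kappa_n\to n$ for
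each fixed $n$, we deduce the following.
\begin{itemize}
\item Every tree amplitude of Fock space states, at any momenta away from its
poles, tends to that of Witten's theory in Siegel gauge.
\item The tree-level tachyon potential, summed to all orders, is analytic in
a disc independent of $N$ and converges uniformly there to that of Witten's
theory.
\item If also $\sum_ne^{-\tau\kappa_n}$ stays bounded for each $\tau>0$, all
loop integrands converge in $L^1$ away from open and closed string
degenerations. For this statement the conditions on the frequencies are
necessary as well as sufficient.
\end{itemize}

Section II collects the Feynman rules and gives the example. Section III
contains two estimates that hold for any frequencies. Section IV proves
Eq.(\ref{main}), and section V removes the cutoff. Two steps of the proof are
placed in the appendix. The Cauchy matrices that appear below are familiar
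from the inverse spectral theory of Hankel operators \cite{Hankel}, and the
wedge state matrices are those of \cite{FO,BM}. We derive the properties of
both that we need.

\section{Feynman diagrams in the cutoff theory}

\subsection{The matrices $T,w,v,m$}

A cutoff is a set of frequencies $0<\kappa_1<\cdots<\kappa_{2N}$. The labels
$e$ and $o$ denote even and odd mode numbers, $\kappa$ is the diagonal matrix
of frequencies with blocks $\kappa_e,\kappa_o$, and $C=(-1)^n$ is the twist
matrix. A bar means transpose. We write $\|\cdot\|$ for the operator norm and
$\|\cdot\|_1$ for the trace norm.

The cutoff theory is built from \cite{BM,BKM1}
\begin{equation}
T_{eo}=\frac{w_ev_o\kappa_o^2}{\kappa_e^2-\kappa_o^2},\quad
w_e^2=\frac{\prod_{o}|1-\kappa_e^2/\kappa_o^2|}
{\prod_{e'\ne e}|1-\kappa_e^2/\kappa_{e'}^2|},\quad
v_o^2=\frac{\prod_{e}|1-\kappa_o^2/\kappa_e^2|}
{\prod_{o'\ne o}|1-\kappa_o^2/\kappa_{o'}^2|},
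\label{Twv}
\end{equation}
where $w_e,v_o$ have the signs $i^{2-e},i^{o-1}$. We take from these
references the relations
\begin{equation}
T^{-1}=\kappa_o^{-2}\bar T\kappa_e^2,\qquad
T\bar T=1-\frac{w\bar w}{1+\bar ww},\qquad v=\bar Tw,\qquad \bar vv<1 .
\end{equation}
For $t=\kappa_e^{1/2}T\kappa_o^{-1/2}$ and
$b=\kappa_e^{1/2}w/\sqrt{1+\bar ww}$ the first two become
\begin{equation}
\bar t\kappa_et=\kappa_o,\qquad t\kappa_o\bar t=\kappa_e-b\bar b .
\label{tk}
\end{equation}
We define
\begin{equation}
m=\begin{pmatrix}0&t\\ \bar t&0\end{pmatrix},\qquad
Y=\frac{1-m^2}{1+m^2},\qquad X=\frac{2m}{1+m^2}.
\end{equation}
The matrix $m$ is called $\tilde m_0$ in \cite{BM}.

\subsection{Cauchy form of $Y$ and $X$}

The symmetric matrix $U=CY+X$ has eigenvalue $+1$ on the vectors
$(p,\bar tp)$ and $-1$ on the vectors $(-tq,q)$. Put $x=C\kappa$. By
Eq.(\ref{tk}) the quadratic form of $x$ equals $(\bar bp)^2$ on the first
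subspace and vanishes on the second. Hence $xU+Ux=a\bar a$ for a real vector
$a$ with $Ua=a$. Thus $U_{nl}=a_na_l/(x_n+x_l)$, and no $a_n$ vanishes since
$U$ is invertible.

The equation $Ua=a$ now says that $1-\sum_la_l^2/(z+x_l)$ vanishes at every
$z=x_n$. This function is therefore $\prod_l(z-x_l)/(z+x_l)$, and its residues
give
\begin{equation}
a_n^2=2\kappa_n\prod_{l\ne n}
\left|\frac{\kappa_n+\kappa_l}{\kappa_n-\kappa_l}\right|^{(-1)^{n-l}},\qquad
X_{eo}=\frac{a_ea_o}{\kappa_e-\kappa_o},\qquad
Y_{nl}=\frac{a_na_l}{\kappa_n+\kappa_l}\quad(n-l\ \text{even}).
\label{cauchy}
\end{equation}
If $a_\pm$ are the even and odd parts of $a$, then
\begin{equation}
Y=\int_0^\infty du\;e^{-u\kappa}(a_+\bar a_++a_-\bar a_-)e^{-u\kappa}.
\label{Yint}
\end{equation}
The frequencies are distinct, so $Y>0$ and $\|m\|<1$. Also $Y<1$, because $m$
is invertible. For $P=e^{-\tau\kappa}$ with $\tau>0$, Eq.(\ref{Yint}) gives
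$PYP\le Y$. This says $\|Y^{1/2}PY^{-1/2}\|\le1$, and by transposition
\begin{equation}
PY^{-1}P\le Y^{-1}.
\label{PYP}
\end{equation}
Finally, the determinant of the first relation in Eq.(\ref{tk}) gives a sum
rule for the even block $Y_+$ of $Y$,
\begin{equation}
\tr\artanh Y_+=-\frac12\log\det t\bar t
=\frac12\sum_e\log\frac{\kappa_e}{\kappa_{e-1}} .
\label{sumrule}
\end{equation}

\subsection{The vertex and the Feynman integrand}

We work in Siegel gauge in 26 dimensions. The cubic vertex is normalized to
$1$ on three ground states of zero momentum. This is a multiplicative
renormalization of the coupling, as in \cite{BP}, and it is the only
renormalization we make.

The Neumann matrices \cite{BM,BKM2} are $-C\cM_{r'-r}$, where $r,r'$ label the
legs modulo 3 and
\begin{equation}
\cM_0=\frac{-\epsilon Y}{2+\epsilon Y},\qquad
\cM_\pm=\frac{1+\epsilon Y\pm X}{2+\epsilon Y}.
\label{neumann}
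\end{equation}
Here $\epsilon=1$ for matter and $\epsilon=-1$ for ghosts. For ghosts we have
dropped a conjugation by $\kappa^{1/2}$, which commutes with the propagators.
In the matter sector $\|\cM_0\|\le1/3$.

It is useful to regard the vertex as a map from incoming to outgoing waves,
$\eta_r=\sum_{r'}\cM_{r'-r}\xi_{r'}$. Let $s=(1-m)/(1+m)>0$, so that
$Y=2s/(1+s^2)$ and $X=(1-s^2)/(1+s^2)$. Then the map is equivalent to
\begin{equation}
f_r\equiv\eta_r+\epsilon s\,\xi_r=\xi_{r+1}+\epsilon s\,\eta_{r+1}.
\label{overlap}
\end{equation}
A Fourier transform in $r$ diagonalizes it, with eigenvalues
$(\omega-\epsilon s)/(1-\epsilon s\omega)$, $\omega^3=1$. Hence the map is
orthogonal.

Now take a graph $\Gamma$, with one copy of mode space for each half-edge.
Let $\cM$ be the direct sum of the vertex maps. Let $\cP$ exchange the two
halves of each internal edge $i$ and multiply by $P_i=e^{-\tau_i\kappa}$, and
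let it vanish on external legs. For $\mathrm{Re}\,\tau_i>0$ we have
$\|\cP\|<1$, and in each sector we define\footnote{Some conventions reverse
the sign of $\cP$ for ghosts. This does not change the determinant of a tree,
and it plays no role in our estimates for loops.}
\begin{equation}
D_\Gamma=\det(1-\cM\cP),\qquad G=(1-\cM\cP)^{-1},\qquad
\cS=(G\cM)\big|_{\text{external legs}} .
\end{equation}
For real lengths $D_\Gamma>0$.

The propagator is $(\hat N+h_i)^{-1}$, where $h_i=\alpha'p_i^2-1$ and $\hat N$
is the sum of the frequencies of the excited oscillators. With
$e^{-\tau_i\hat N}$ on each edge, gaussian contraction \cite{Taylor} gives the
integrand
\begin{equation}
I_\Gamma(\tau)=\frac{D^{gh}_\Gamma}{(D^m_\Gamma)^{13}}\,e^{Q}\,\mathcal R,
\qquad
Q=-\frac12\bar z(1+\cM)z-\frac12\bar z(1+\cM)\cP G(1+\cM)z .
\label{integrand}
\end{equation}
The matrices in $Q$ are those of the matter sector. The vector $z$ has the
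component $Wp$ on a half-edge that carries momentum $p$ into its vertex, where
$W=(l_s(2\kappa_e)^{-1/2}w,0)$ and $l_s^2=2\alpha'$ \cite{BM}. The factor
$\mathcal R$ comes from the external oscillators and equals $1$ for tachyons.
It is a polynomial in finitely many components of $\cS^m$, $\cS^{gh}$ and
$G(1+\cM)z$.

The norm of $W$ diverges as $N\to\infty$, but momentum conservation at a
vertex gives
\begin{equation}
\big((1+\cM)z\big)_r=\frac{2(mp_r+p_{r+1}-p_{r-1})}{3+m^2}\,mW,\qquad
mW=\big(0,\;l_s(2\kappa_o)^{-1/2}v\big).
\label{zero}
\end{equation}
Similarly $(1+\bar\cM)z=C(1+\cM)z$, and each vertex contributes
$2\sum_rp_r^2\,\overline{mW}(3+m^2)^{-1}mW$ to $\bar z(1+\cM)z$. Thus $W$
enters only through $mW$, whose norm is at most $l_s(2\kappa_1)^{-1/2}$.

\subsection{Gluing}

The equations $\eta=\cM\xi$, $\xi=\cP\eta+\xi_{ext}$ give
$\eta_{ext}=\cS\xi_{ext}$. Since $\cM$ preserves norms and $\cP$ decreases
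them, $\|\cS\|\le1$. If some external legs are joined by new propagators
$\delta\cP$, then
\begin{equation}
D_{new}=D\,\det(1-\cS\,\delta\cP),\qquad
G_{new}=G+G\cM\,\delta\cP\,(1-\cS\,\delta\cP)^{-1}G .
\label{glue}
\end{equation}

For a tree with a marked external leg, let $S_\Gamma$ be the diagonal block of
$\cS$ on that leg. We call it the reflection matrix. For a single vertex it is
$\cM_0$. When two trees are joined along their marked legs, Eq.(\ref{glue})
becomes
\begin{equation}
D_\Gamma=D_{\Gamma_1}D_{\Gamma_2}\det(1-S_{\Gamma_1}PS_{\Gamma_2}P).
\label{join}
\end{equation}

Any tree can be built by attaching one vertex at a time. In the matter sector
$\|\cM_0\|\le1/3$, so at each step $(1-\cS\,\delta\cP)^{-1}$ is bounded by an
absolute constant. Hence $\|G^m\|$ has a bound that depends only on the tree.
For $\kappa_1\ge1/2$ and fixed external data, $e^Q\mathcal R$ is then bounded
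uniformly in the cutoff and the lengths. Only the determinants remain to be
estimated.

\subsection{Convergence of Neumann coefficients is not sufficient}

Adjoin to a given cutoff $K$ even and $K$ odd oscillators of frequency $K^2$,
and replace $t$ by $t\oplus3^{-1/2}1_K$ and $W$ by $W\oplus0$. The result is
still an associative Moyal product with Neumann matrices (\ref{neumann}),
although it violates Eq.(\ref{tk}). The original Neumann coefficients are
unchanged, and so is the free partition function in the limit $K\to\infty$.

The new modes have $Y=1/2$. They multiply the four-tachyon integrand by
\begin{equation}
\left(\frac{1-q/9}{(1-q/25)^{13}}\right)^{2K}\ge(1+q/3)^{2K},\qquad
q=e^{-2K^2\tau}.
\end{equation}
For real momenta the original integrand is positive and continuous down to
$\tau=0$. The region $\tau<K^{-2}$ therefore contributes at least a constant
times $K^{-2}(1+e^{-2}/3)^{2K}$. If $K$ grows fast enough with $N$, the
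amplitude diverges. A proof of convergence must use Eq.(\ref{tk}), which ties
the vertex to the propagator.

\section{Two estimates for any $\kappa_n,N$}

In this section $P=e^{-\tau\kappa}$ with $\tau>0$, and $\Pi$ is the projector
on the modes with $\kappa_n\le1/\tau$. The letter $c$ denotes absolute
constants. We use two standard inequalities,
\begin{align}
|\tr F(A)-\tr F(B)|&\le\mathrm{Lip}(F)\,\|A-B\|_1 ,
\label{lip}\\
|\log\det(1-A)-\log\det(1-B)|&\le\frac{\|A-B\|_1}{1-\max(\|A\|,\|B\|)} .
\label{detlip}
\end{align}
The first holds for real symmetric matrices by Lidskii's theorem
\cite{Bhatia}. The second holds for $\|A\|,\|B\|<1$, as one sees by
differentiating along the segment from $A$ to $B$.

\subsection{The propagator almost commutes with the vertex}

We will prove that
\begin{equation}
\|(P-\Pi)Y\|_1,\quad\|[\Pi,Y]\|_1,\quad\|[P,Y]\|_1,\quad\|[P,X]\|_1,\quad
\|\kappa_1\kappa^{-1}Y\|_1\quad\le\ c .
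\label{comm}
\end{equation}
Let $\alpha$ be the part of $a_+$ or $a_-$ with $\kappa_n\le\lambda$.
Eq.(\ref{cauchy}) and $Y<1$ give
$\|\alpha\|^2\ge\bar\alpha Y\alpha\ge\|\alpha\|^4/2\lambda$, so
\begin{equation}
\|\alpha\|^2\le2\lambda,\qquad \|e^{-u\kappa}a_\pm\|^2\le1/u .
\label{carleson}
\end{equation}
The second bound follows from the first by partial summation. This is the
familiar necessary condition for a positive Hankel operator to be bounded
\cite{Widom}.

Let $\Theta_j$, $j\in\mathbf Z$, project on $2^{j-1}<\tau\kappa_n\le2^j$.
Inserting the first bound of Eq.(\ref{carleson}) in Eq.(\ref{Yint}) we get
\begin{equation}
\|\Theta_jY\Theta_k\|_1\le8\cdot2^{-|j-k|/2},\qquad\|\Theta_jY\|_1\le c .
\label{dyadic}
\end{equation}
The first bound in Eq.(\ref{comm}) follows from
$\|(P-\Pi)\Theta_j\|\le2^{-|j|}$. The second follows by summing over
$j\le0<k$, and these two imply the third. For the last, take
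$\tau=1/\kappa_1$. Then only $j\ge0$ occurs, and
$\|\kappa_1\kappa^{-1}\Theta_j\|\le2^{1-j}$.

By Eq.(\ref{cauchy}) the even-odd block of $[P,X]$ is
$-\int_0^\tau du\,e^{-u\kappa}a_+\bar a_-e^{-(\tau-u)\kappa}$. Its trace norm
is at most $\int_0^\tau du\,(u(\tau-u))^{-1/2}=\pi$. This proves the fourth
bound.

\subsection{Counting eigenvalues below a given frequency}

Let $F$ be nondecreasing and Lipschitz on $[0,1]$, with
$0\le F(y)\le\gamma\artanh y$. We will prove that
\begin{equation}
\tr F(\Pi Y\Pi)\le\frac\gamma2\log^+\frac1{\kappa_1\tau}+c_{F,\gamma},
\label{count}
\end{equation}
where $\log^+=\max(\log,0)$. The bound does not depend on how many frequencies
lie below $1/\tau$, or on where they lie. The idea is to apply the sum rule
(\ref{sumrule}) to two smaller cutoffs, one for each parity.

Let $\kappa_1,\dots,\kappa_L$ be the frequencies kept by $\Pi$; we may assume
$L\ge1$. Fix a parity, and let $L'$ be the largest index of that parity not
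exceeding $L$. For $n\le L'$ of the same parity, consider the factors with
$l>L'$ in the formula (\ref{cauchy}) for $a_n^2$. The numbers
$(\kappa_l+\kappa_n)/(\kappa_l-\kappa_n)$ exceed $1$ and decrease with $l$,
and their exponents are $-1,+1,-1,\dots$. The product of these factors is
therefore at most $1$.

It follows that the even block of $\Pi Y\Pi$ is $\Lambda Y'_+\Lambda$, where
$Y'$ belongs to the cutoff $\kappa_1,\dots,\kappa_{L'}$ and $\Lambda$ is
diagonal with $\|\Lambda\|\le1$. Its ordered eigenvalues are at most those of
$Y'_+$. By Eq.(\ref{sumrule}) this block contributes at most
$\frac\gamma2\sum_{e\le L}\log(\kappa_e/\kappa_{e-1})$.

For the odd block put $\kappa_0=\kappa_1/2$ and use the cutoff
$\kappa_0,\kappa_1,\dots,\kappa_{L'}$, in which the odd frequencies occupy the
even positions. Let $\Lambda_0=((\kappa-\kappa_0)/(\kappa+\kappa_0))^{1/2}$.
After multiplication by $\Lambda_0$ on both sides, the odd block again has the
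form $\Lambda Y'_+\Lambda$. Since $0\le1-\Lambda_0\le\kappa_1\kappa^{-1}$,
Eqs.(\ref{comm},\ref{lip}) show that this multiplication changes $\tr F$ by a
bounded amount. The odd block thus contributes at most
$\frac\gamma2\sum_{o\le L}\log(\kappa_o/\kappa_{o-1})$ plus a constant.

The two sums together telescope to $\frac\gamma2\log(\kappa_L/\kappa_0)$,
which proves Eq.(\ref{count}).

\section{Determinants of tree diagrams}

All lengths in this section are real and positive.

\subsection{The ghost determinant}

For real vectors define
$q(\xi,\eta)=-\epsilon\,\bar\xi\eta-\bar\eta Y^{-1}\eta$. We will prove that
in both sectors the reflection matrix of any tree satisfies
\begin{equation}
q(\xi,S_\Gamma\xi)\ge0\quad\text{for all }\xi .
\label{cone}
\end{equation}
The property is preserved by a propagator, since Eq.(\ref{PYP}) gives
$q(\xi,PSP\xi)\ge q(P\xi,SP\xi)$.

To see that it is preserved by a vertex, put $\|f\|_s^2=\bar fs^{-1}f$. From
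$s+s^{-1}=2Y^{-1}$ we have
\begin{equation}
2q(\xi,\eta)=\|\xi\|_s^2-\|\eta\|_s^2-\|\xi+\epsilon s\eta\|_s^2 .
\end{equation}
The vertex map is orthogonal and commutes with $s$, so
$\sum_r\|\xi_r\|_s^2=\sum_r\|\eta_r\|_s^2$. Together with Eq.(\ref{overlap})
this gives the identity
\begin{equation}
q(\xi_0,\eta_0)=q(\eta_1,\xi_1)+q(\eta_2,\xi_2)+\frac12\|f_1\|_s^2 .
\end{equation}
Let leg $0$ be the marked leg. Each of the legs $r=1,2$ is either external,
with $\xi_r=0$, or leads to a smaller tree, with $\xi_r=PSP\eta_r$. By
induction every term on the right is nonnegative, and Eq.(\ref{cone}) follows.

In the ghost sector $\cM_0=H^2$ with $0<H<1$. Eq.(\ref{cone}) and $Y<1$ show
that $B=PSP$ satisfies $\bar\xi B\xi\ge\|B\xi\|^2$. Therefore
\begin{equation}
\|(1-HBH)\xi\|^2\le\|\xi\|^2-2\|BH\xi\|^2+\|HBH\xi\|^2\le\|\xi\|^2 ,
\end{equation}
and $|\det(1-\cM_0B)|\le1$. Attaching one vertex at a time and using
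Eq.(\ref{join}), we conclude that
\begin{equation}
0<D^{gh}_\Gamma\le1 .
\label{ghost}
\end{equation}

For later use we note that Eq.(\ref{cone}) and the Schwarz inequality give
$\|Y^{-1/2}S_\Gamma\xi\|\le\|Y^{1/2}\xi\|$. Thus in both sectors
\begin{equation}
\|Y^{-1/2}S_\Gamma Y^{-1/2}\|\le1 .
\label{SY}
\end{equation}

\subsection{Reduction to wedge states}

From here to the end of the section we consider the matter sector. A mode of
frequency $\kappa_n$ should see an edge with $\tau_i\kappa_n\ll1$ as collapsed
and an edge with $\tau_i\kappa_n\gg1$ as cut. A collapsed tree with $n$ legs
is a wedge state, with reflection matrix $-\sigma_n(Y)$ \cite{FO,BM}, where
\begin{equation}
\sigma_n(y)=\frac{\sinh((n-2)\theta/2)}{\sinh(n\theta/2)},\qquad
y=\frac1{\cosh\theta}.
\end{equation}
Each $\sigma_n$ is a rational function of $y$, regular on $[0,1]$ and zero at
$y=0$. It is nondecreasing in $y$ and $n$, and it is at most
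$\min(e^{-\theta},1-2/n)$. In particular $\sigma_2=0$ and
$\sigma_3(Y)=-\cM_0$. From
$\sigma_n=(e^{-\theta}-e^{-(n-1)\theta})/(1-e^{-n\theta})$ one finds
\begin{equation}
\frac{\sigma_{n+1}-\sigma_n}{1-\sigma_{n+1}}=\frac{\sinh\theta}{\sinh n\theta}
=\frac y2\,\frac{\sinh2\theta}{\sinh n\theta}\le\frac yn .
\label{step}
\end{equation}

We now make this picture precise for trees of bounded size. Take at most $k$
lengths $\tau_i$, among them those of the edges of a marked tree $\Sigma$. We
write $A\simeq B$ if $\|A-B\|_1$ is bounded by a constant that depends only on
$k$. For a subset $\mathcal I$ of the labels define
\begin{equation}
\chi_{\mathcal I}=\prod_{i\in\mathcal I}\Pi_i\prod_{i\notin\mathcal I}(1-\Pi_i),
\qquad \hat Y=\sum_{\mathcal I}\chi_{\mathcal I}Y\chi_{\mathcal I} .
\end{equation}
The matrix $\hat Y$ lies between $0$ and $1$ and commutes with the $\Pi_i$.
By Eq.(\ref{comm}), $\hat Y\simeq Y$. Cut all edges of $\Sigma$ that are not
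in $\mathcal I$, and let $n(\mathcal I)$ be the number of legs of the piece
that contains the marked leg. In Appendix-1 we prove that
\begin{equation}
S_\Sigma\simeq\hat S_\Sigma\equiv
-\sum_{\mathcal I}\chi_{\mathcal I}\,\sigma_{n(\mathcal I)}(\hat Y),\qquad
\|S_\Sigma\|,\ \|\hat S_\Sigma\|\le1-\delta_k ,
\label{wedge}
\end{equation}
where $\delta_k>0$ depends only on $k$.

\subsection{The matter determinant}

The constants in Eq.(\ref{wedge}) depend on $k$, so we will apply it only to
subtrees of bounded size. Fix an integer $J$, and put $k=3\cdot2^J$.

Choose a root vertex of $\Gamma$ and a vertex $V$ as far from the root as
possible. Then $V$ has two external legs and one internal edge $i$. A prime
will denote the removal of $V$, after which $i$ is an external leg. We
estimate $D_{\Gamma'}/D_\Gamma$.

If $V$ is more than $J$ steps from the root, let $V_*$ be the vertex $J$ steps
above it. Let $\Sigma$ consist of $V_*$ and all its descendants, with the
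marked leg pointing to the root. By the choice of $V$, it has at most $k$
edges. Eq.(\ref{join}) gives
\begin{equation}
\frac{D_{\Gamma'}}{D_\Gamma}=\frac{D_{\Sigma'}}{D_\Sigma}\cdot
\frac{\det(1-S_{\Sigma'}Z)}{\det(1-S_\Sigma Z)},
\label{ratio}
\end{equation}
where $Z$ describes the rest of the tree. We will use only $\|Z\|\le1$. If $V$
is at most $J$ steps from the root, we take $\Sigma=\Gamma$ and the second
factor is absent.

The first factor is $1/\det(1-\cM_0P_iSP_i)$, where $S$ is the reflection
matrix of $\Sigma'$ on the leg $i$. By Eqs.(\ref{wedge},\ref{comm}),
\begin{equation}
\cM_0P_iSP_i\simeq\sum_{\mathcal I\ni i}\chi_{\mathcal I}\,
\sigma_3(\hat Y)\,\sigma_{n(\mathcal I)}(\hat Y).
\end{equation}
Both sides have norm at most $1/3$, and $n(\mathcal I)\le k+3$. From
Eq.(\ref{detlip}) we obtain
\begin{equation}
\log\frac{D_{\Sigma'}}{D_\Sigma}\le\tr\Pi_iF_1(\hat Y)+c_J,\qquad
F_1=-\log(1-\sigma_3\sigma_{k+3}),
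\label{first}
\end{equation}
where $c_J$ denotes constants that depend only on $J$.

In the second factor, Eqs.(\ref{wedge},\ref{detlip}) allow us to replace
$S_\Sigma,S_{\Sigma'}$ by $\hat S_\Sigma,\hat S_{\Sigma'}$ at the cost of
$c_J$ in the logarithm. These are commuting symmetric matrices. They differ
only where $\mathcal I$ contains the whole path from $V_*$ to $V$. There they
equal $-\sigma_{n+1}(\hat Y)$ and $-\sigma_n(\hat Y)$ for some $n\ge J$.

Let $A$ run along the segment between them. The derivative of
$\log\det(1-AZ)$ is $-\tr\dot AZ(1-AZ)^{-1}$. Take a common unit eigenvector
$\zeta$ of $A$ and $\dot A$, with $A\zeta=\mu\zeta$, and put
$u=Z(1-AZ)^{-1}\zeta$. Then $u=Z(\zeta+Au)$, so $\|u\|\le\|\zeta+Au\|$. The
matrix $A$ does not increase the part of $u$ orthogonal to $\zeta$. Hence
$|\bar\zeta u|\le|1+\mu\bar\zeta u|$, which gives
$|\bar\zeta u|\le1/(1-|\mu|)$. Summing over the eigenvectors and using
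Eq.(\ref{step}) we find
\begin{equation}
\log\frac{\det(1-S_{\Sigma'}Z)}{\det(1-S_\Sigma Z)}\le
\frac1J\tr\Pi_i\hat Y+c_J .
\label{second}
\end{equation}

It remains to compare $F_1$ with $\artanh$. For $r=\tanh(\theta/2)$ we have
$\artanh y=-\log r$, and
\begin{equation}
F_1(y)\le-\log(1-\sigma_3e^{-\theta})=\log\frac{3+r^2}{2(1+r)}
\le-\frac3{20}\log r .
\label{scalar}
\end{equation}
The last inequality is proved in Appendix-2. Thus $F(y)=F_1(y)+y/J$ satisfies
the hypotheses of Eq.(\ref{count}) with $\gamma=3/20+1/J$. Moreover
$\tr\Pi_iF(\hat Y)=\tr F(\Pi_i\hat Y\Pi_i)$, and by Eq.(\ref{lip}) this
differs from $\tr F(\Pi_iY\Pi_i)$ by at most $c_J$. Adding
Eqs.(\ref{first},\ref{second}) we get
\begin{equation}
\log\frac{D_{\Gamma'}}{D_\Gamma}\le
\frac12\left(\frac3{20}+\frac1J\right)\log^+\frac1{\kappa_1\tau_i}+c_J .
\end{equation}

We repeat this step until one vertex is left, for which $D=1$. Each edge is
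used once. For $J=1300$ the exponent of $(D^m_\Gamma)^{-13}$ per edge is
$\frac{13}2(\frac3{20}+\frac1{1300})=\frac{49}{50}$. Together with
Eq.(\ref{ghost}), this proves Eq.(\ref{main}).

\section{Removing the cutoff}

Consider any sequence of cutoffs with $N\to\infty$ such that
\begin{equation}
\kappa_n\to n\quad\text{for each fixed }n .
\label{hyp}
\end{equation}
We may assume $\kappa_1\ge1/2$. We extend $m$, $mW$ and the $P_i$ by zero, so
that they are all defined on the same space $\ell^2$. For $N=\infty$,
$\kappa_n=n$, Eq.(\ref{Twv}) gives $w_e^2=2$ and $v_o^2=8/(\pi o)^2$. With
these values Eqs.(\ref{neumann},\ref{zero}) are the Neumann coefficients of
Witten's vertex \cite{BM,DLMZ,BKM2}. We denote the corresponding integrand by
$I^\infty_\Gamma$.

\subsection{Fixed Schwinger parameters}

Fix $n$ and $K>n$. In the product (\ref{Twv}) for $w_n^2$ or $v_n^2$, the
factors with index $l>K$ are the increasing numbers
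$1-\kappa_n^2/\kappa_l^2<1$ with alternating exponents. Their product lies
between $1-\kappa_n^2/\kappa_K^2$ and its inverse. Taking $N\to\infty$ and
then $K\to\infty$, we see that each $w_e$, $v_o$ and $m_{nl}$ tends to its
value at $N=\infty$.

Eq.(\ref{tk}) gives $m\kappa m\le\kappa$, so
$\sum_{l>K}m_{ln}^2\le\kappa_n/\kappa_K$. Hence each column of $m$ converges
in norm. Since $\|m\|\le1$, the matrix $m$ converges strongly, and so do its
continuous functions. The vector $mW$ converges in norm, because its tail has
squared norm at most $l_s^2/2\kappa_K$. For $\mathrm{Re}\,\tau_i>0$ the $P_i$
converge in operator norm. It follows that $G$ and $\cS$ converge strongly,
and that $Q$ and $\mathcal R$ converge.

By Eq.(\ref{dyadic}), the rows of $P_iY$ with $n>K$ have small trace norm for
large $K$, uniformly in large $N$. Since $\cM_0$ is $Y$ times a bounded
function of $Y$, the matrix $P_i\cM_0P_i$ converges in trace norm. The
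determinant of a tree is a product of factors $\det(1-SP_i\cM_0P_i)$, and each
of them converges. Therefore $I_\Gamma(\tau)\to I_\Gamma^\infty(\tau)$ for
every tree whenever all $\mathrm{Re}\,\tau_i>0$.

\subsection{Tree amplitudes}

If all $\mathrm{Re}\,h_i>0$, the amplitude is
$\int I_\Gamma\prod_ie^{-h_i\tau_i}d\tau_i$. It tends to the amplitude of
Witten's theory by Eq.(\ref{main}) and dominated convergence.

For other momenta we use complex lengths, in the spirit of \cite{Wittenie}.
Let $\psi(\nu)$ be smooth for $\nu\ge0$ and equal to $1/(\nu+h)$ for large
$\nu$. The function $e^\nu\big(\psi(\nu)-\int_0^1e^{-\tau(\nu+h)}d\tau\big)$
equals $e^{-h}/(\nu+h)$ for large $\nu$. Extend it smoothly so that it
vanishes for $\nu\le-1$. It is then square integrable together with its
derivative, so its Fourier transform $\hat f$ is integrable, and
\begin{equation}
\psi(\nu)=\int_0^1d\tau\,e^{-h\tau}e^{-\tau\nu}
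+\int_{-\infty}^\infty du\,\hat f(u)\,e^{-(1+iu)\nu}
\equiv\int d\rho(\tau)\,e^{-\tau\nu}.
\label{rho}
\end{equation}

Suppose that $-h_i$ is not a nonnegative integer. By Eq.(\ref{hyp}), a small
neighborhood of $-h_i$ contains no eigenvalue of $\hat N$ for large $N$. We
can therefore choose $\psi_i$, independent of $N$, with
$\psi_i(\hat N)=(\hat N+h_i)^{-1}$. The amplitude is\footnote{This is the
Abel sum over intermediate states, so it does not depend on the choice of
$\rho_i$. To see this, shift all $\tau_i$ by $\varepsilon>0$ and expand
$I_\Gamma$, which is holomorphic in the variables $e^{-\tau_i\kappa_n}$ in the
unit polydisc. Eq.(\ref{complex}) then allows the limit $\varepsilon\to0$.}
\begin{equation}
A_\Gamma=\int I_\Gamma(\tau)\prod_id\rho_i(\tau_i).
\end{equation}

We need Eq.(\ref{main}) when some lengths are complex with
$\mathrm{Re}\,\tau_i\ge1$. Cutting these edges leaves trees with real lengths,
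to which Eq.(\ref{main}) applies. Reassemble $\Gamma$ by attaching these trees
one at a time. Each step produces a factor $\det(1-P_iSP_iS')$, where $S$
belongs to a tree with real lengths and $\|S'\|\le1$. The matrix $P_iSP_iS'$
has norm at most $e^{-1}$. By Eqs.(\ref{SY},\ref{dyadic}) its trace norm is at
most $\tr(e^{-2\kappa}Y)\le c$. So each factor and its inverse are bounded by
an absolute constant, and for real and complex lengths together
\begin{equation}
\left|\frac{D_\Gamma^{gh}}{(D_\Gamma^m)^{13}}\right|\le
\prod_i\mathcal K'\left(1+|\tau_i|^{-49/50}\right)
\label{complex}
\end{equation}
with an absolute constant $\mathcal K'$.

The right hand side is integrable with respect to $\prod_i|d\rho_i|$, and
$e^Q\mathcal R$ is bounded. Dominated convergence gives
\begin{equation}
\lim_{N\to\infty}A_\Gamma=A_\Gamma^\infty
\label{treelimit}
\end{equation}
for every tree, all external Fock space states in Siegel gauge, and all
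complex momenta away from the poles. On shell, the diagrams of Witten's theory
sum to the amplitudes of the open bosonic string \cite{Giddings}. The cutoff
theory therefore converges to the Veneziano amplitude and to all its
multiparticle generalizations, with no contact counterterms.

\subsection{The sum of all trees}

The tachyon potential is obtained by integrating out the other fields at tree
level and zero momentum \cite{MT,Taylor}. The states of level one are twist
odd and do not contribute. We may therefore use one propagator $\psi(\hat N)$
on all edges, with $\psi=0$ for $\nu\le4/3$ and $\psi=1/(\nu-1)$ for
$\nu\ge5/3$. For large $N$ no eigenvalue of $\hat N$ lies between these
values. With coupling $g$,
\begin{equation}
\mathcal U_N(\phi)=-\frac12\phi^2+\sum_{n\ge3}
\frac{(-1)^{n-3}g^{n-2}\phi^n}{n}\sum_\Gamma A_\Gamma ,
\label{potential}
\end{equation}
where $\Gamma$ runs over the planar trees with $n$ cyclically ordered legs.
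There are at most $4^{n-2}$ of them, each with $n-3$ edges.

Here $e^Q\mathcal R=1$, so Eq.(\ref{complex}) gives
$|A_\Gamma|\le\beta^{n-3}$ with the absolute constant
$\beta=\mathcal K'\int(1+|\tau|^{-49/50})|d\rho|$. The series
(\ref{potential}) is thus dominated by a geometric series independent of $N$,
and by Eq.(\ref{treelimit}) it converges term by term. We conclude that
\begin{equation}
\mathcal U_N(\phi)\to\mathcal U_\infty(\phi)\quad
\text{uniformly on compact subsets of }|g\phi|<1/(4\beta) .
\end{equation}
In particular the series for $\mathcal U_\infty$ has a nonzero radius of
convergence, in agreement with the level truncation results of \cite{MT}.

\subsection{Loops}

For graphs with loops we add the condition
\begin{equation}
\sup_N\sum_ne^{-\tau\kappa_n}<\infty\quad\text{for each }\tau>0 .
\label{hyp2}
\end{equation}
Eqs.(\ref{hyp},\ref{hyp2}) together are equivalent to the convergence of the
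free one-loop integrand $\prod_n(1-e^{-\tau\kappa_n})^{-24}$ to its string
value for every $\tau>0$. They imply it because Eq.(\ref{hyp2}) at $\tau/2$
controls the tail at $\tau$. Conversely, convergence of the product implies
Eq.(\ref{hyp2}). Any subsequential limit of the frequencies then has the same
product as the integers, and the expansion at large $\tau$ shows that it is
$\kappa_n=n$.

Let $\Gamma$ be any graph. Let $\Omega_\delta$ be the region in which
$0<\tau_i\le1/\delta$ and the edges shorter than $\delta$ contain no closed
path. This excludes neighborhoods of the open and closed string degenerations,
where the bosonic string itself diverges. It includes all other collisions of
vertices. We will prove that, for Euclidean loop momenta $\ell$ and every
$\delta>0$,
\begin{equation}
\lim_{N\to\infty}\int d\ell\int_{\Omega_\delta}d\tau\,
\left|e^{-\sum_ih_i\tau_i}\,(I_\Gamma-I_\Gamma^\infty)\right|=0 .
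\label{loops}
\end{equation}

Under Eq.(\ref{hyp2}) the $P_i$ converge in trace norm. So does $\cM\cP$, and
$I_\Gamma\to I^\infty_\Gamma$ pointwise. To find a dominating function, first
glue the edges shorter than $\delta$. This gives a union of trees, for which
we have Eq.(\ref{main}) and a bound on $G^m$. Then glue all the other edges at
once with Eq.(\ref{glue}). Here $\|\cS\,\delta\cP\|\le e^{-\delta/2}$, and
$\|\cS\,\delta\cP\|_1$ is bounded by Eq.(\ref{hyp2}). The new determinants,
their inverses and $G^m$ are therefore bounded, and $\mathcal R$ is bounded by
a fixed polynomial in $|\ell|$.

For real Euclidean momenta put $\zeta=G(1+\cM)z$. Then
$Q=-\frac12\bar z(1+\cP)\zeta$ and $\zeta-z=\cM(\cP\zeta+z)$. Since $\cM$ is
orthogonal, $\|\zeta-z\|=\|\cP\zeta+z\|$, which gives
\begin{equation}
Q=-\frac14\left(\|\zeta\|^2-\|\cP\zeta\|^2\right)\le0 .
\end{equation}
For fixed complex external momenta,
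$\mathrm{Re}\,Q(p)=Q(\mathrm{Re}\,p)-Q(\mathrm{Im}\,p)$ is thus bounded above
uniformly in $\ell$. Finally, every closed path contains an edge of length at
least $\delta$, so $|e^{-\sum h_i\tau_i}|$ is bounded by a fixed gaussian in
$\ell$. Dominated convergence proves Eq.(\ref{loops}).

\section{Summary and Outlook}

We have shown that the cutoff of \cite{BM} reproduces the integrated tree
amplitudes of Witten's theory, their sum for a small constant tachyon field,
and the loop integrands away from degenerations. Apart from their ordering,
the high frequencies are unrestricted at tree level. For loops they need only
give the correct free partition function. The reason for this universality is
the sum rule (\ref{sumrule}), which limits the total reflection per octave of
frequency however many oscillators the octave contains.

The exponent $49/50$ is not optimal, since we bounded the ghost determinant by
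$1$ and did not use it to cancel any part of the matter singularity. Our
constants are large, so the proof does not show that the disc of convergence
reaches the tachyon vacuum. We have also not estimated the rate of
convergence, which depends on the frequencies.

Our results concern the expansion around the perturbative vacuum, where they
show that no associativity anomaly has to be added to the cutoff theory. They
do not settle the questions raised in \cite{BM} about vacuum string field
theory. It would be interesting to extend the estimates to closed paths whose
length is of order $1/\kappa_{2N}$, since this is where the cutoff acts on the
closed string channel.

\section{Appendix}

\subsection{Proof of the reduction to wedge states}

We prove Eq.(\ref{wedge}) by induction on the size of $\Sigma$, with the set
of lengths fixed. Let leg $0$ be the marked leg. On the other two legs of its
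vertex $\xi_r=B_r\eta_r$. Here $B_r=0$ for an external leg, and
$B_r=P_iS_{\Sigma_r}P_i$ for an edge $i$ leading to a smaller tree $\Sigma_r$.

By induction $\|B_r\|\le1-\delta$ for some $\delta>0$ depending only on $k$.
Let $\xi'=(\xi_1,\xi_2)$ and $\eta'=(\eta_1,\eta_2)$. Orthogonality of the
vertex gives
\begin{equation}
\|\xi_0\|^2-\|\eta_0\|^2=\|\eta'\|^2-\|\xi'\|^2\ge\delta\|\xi'\|^2,\qquad
\|\eta_0\|\le\tfrac13\|\xi_0\|+\|\xi'\| .
\end{equation}
If $\|\xi'\|\le\frac13\|\xi_0\|$, then $\|\eta_0\|\le\frac23\|\xi_0\|$.
Otherwise $\|\eta_0\|^2\le(1-\delta/9)\|\xi_0\|^2$. This proves the bound on
$\|S_\Sigma\|$. The bound on $\|\hat S_\Sigma\|$ follows from
$\sigma_n\le1-2/n$.

Next consider any matrix
$B=\sum_{\mathcal I}\chi_{\mathcal I}\sigma_{n_{\mathcal I}}(\hat Y)$ with
$n_{\mathcal I}\le k+3$. It is $\hat Y$ times a bounded matrix that commutes
with $\hat Y$, so Eq.(\ref{comm}) gives $P_iB\simeq\Pi_iB\simeq BP_i$. For the
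same reason we may replace every $\Pi_i$ inside $\chi_{\mathcal I}$ by $P_i$.
We may also replace $\sigma_n(\hat Y)$ by $\sigma_n(Y)$, since $\sigma_n$ is
rational and regular on $[0,1]$. After these replacements, Eq.(\ref{comm}) and
$[X,Y]=0$ show that $[B,Y]\simeq[B,X]\simeq0$.

The induction hypothesis therefore gives
\begin{equation}
B_r\simeq\hat B_r\equiv-\sum_{\mathcal I}\chi_{\mathcal I}\,
\sigma_{n_r(\mathcal I)}(\hat Y),
\end{equation}
where $n_r(\mathcal I)$ is the number of legs computed in $\Sigma_r$, or $2$
if the leg $r$ is external or its edge is not in $\mathcal I$. Moreover
$B_1,B_2,\cM_0,\cM_\pm$ all commute up to $\simeq$. Solving the vertex
equations we have
\begin{equation}
S_\Sigma=\cM_0+(\cM_+B_1,\ \cM_-B_2)
\begin{pmatrix}1-\cM_0B_1&-\cM_+B_2\\-\cM_-B_1&1-\cM_0B_2\end{pmatrix}^{-1}
\begin{pmatrix}\cM_-\\ \cM_+\end{pmatrix}.
\end{equation}
The inverse has norm at most $1/\delta$, so Cramer's rule holds up to
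$\simeq$. Eq.(\ref{neumann}) implies $\cM_+\cM_-=\cM_0^2-\cM_0$ and
$\cM_0^3+\cM_+^3+\cM_-^3-3\cM_0\cM_+\cM_-=1$. Using these we find
\begin{equation}
\big(1-\cM_0(B_1+B_2-B_1B_2)\big)\,S_\Sigma\simeq B_1B_2+\cM_0(1-B_1-B_2).
\label{product}
\end{equation}

Replace $B_r$ by $\hat B_r$ and $\cM_0$ by $-\sigma_3(\hat Y)$. The factor on
the left becomes
$1-\sigma_3(\sigma_{n_1}+\sigma_{n_2}+\sigma_{n_1}\sigma_{n_2})$. It has a
bounded inverse, since $\sigma_3\le1/3$ and $\sigma_{n_r}\le1-2/(k+3)$. What
remains is an identity between numbers. With $\cM_0=-\sigma_3$, the map
$B\mapsto(B+e^{-\theta})/(1+e^{-\theta}B)$ turns the composition law
(\ref{product}) into multiplication, and it sends $-\sigma_n$ to
$e^{-(n-1)\theta}$. The composition of $-\sigma_{n_1}$ and $-\sigma_{n_2}$ is
thus $-\sigma_{n_1+n_2-1}$. Since
$n(\mathcal I)=n_1(\mathcal I)+n_2(\mathcal I)-1$, this proves
Eq.(\ref{wedge}).

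\subsection{An elementary inequality}

For Eq.(\ref{scalar}) we need
\begin{equation}
\varphi(r)\equiv-\frac3{20}\log r-\log\frac{3+r^2}{2(1+r)}\ge0,\qquad 0<r\le1 .
\end{equation}
We have $\varphi(1)=0$ and
\begin{equation}
-20r(1+r)(3+r^2)\,\varphi'(r)=23r^3+43r^2-51r+9 .
\end{equation}
The cubic has at most two positive roots by the rule of signs. It is positive
at $r=11/50$, negative at $r=9/40$ and positive at $r=1$. Hence $\varphi$ has
a single local minimum in $(0,1)$, and it lies between $11/50$ and $9/40$. The
function $(3+r^2)/(2+2r)$ decreases on $[0,1]$, so on that interval
\begin{equation}
\frac{3+r^2}{2(1+r)}\le\frac{7621}{6100}<\frac54<
\left(\frac{40}9\right)^{3/20}\le r^{-3/20}.
\end{equation}
Here we used $(5/4)^{20}<87<(40/9)^3$. The local minimum is positive, and the
inequality follows.

\end{document}
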